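\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Inf}{inf}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\pair}[2]{\langle #1,\, #2\rangle}

\begin{document}

\begin{abstract}
Let $K$ be a field containing a primitive $(\ell^n)^{\text{th}}$ root of unity, let $L=K(\sqrt[\ell^n]{K})$, and let $G=\Gal(L|K)$.
Min\'a\v{c}, Swallow and Topaz described the socle series of the $G$-module $L^\times/\ell^n$ by an obstruction in $H^3(G,\Z/\ell^n)$.
We give a short proof of their theorem, in its full form for pro-$\ell$ groups, based on one explicit $2$-cochain.
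The proof involves no induction and no diagram chase, and a spectral sequence appears only in the definition of the obstruction.
\end{abstract}

\title[A Direct Proof]{Galois Module Structure of $(\ell^n)^{\text{th}}$ Classes: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\[\text{\bf ``Can the Galois action on a power class be prescribed?''}\]
More precisely, let $J$ be the module of power classes of a Kummer extension with group $G$.
One would like to know which families in $J$ have the form $((\sigma-1)\gamma)_{\sigma\in G}$ for a single $\gamma \in J$.
For the multiplicative group itself, Hilbert's Theorem 90 says that the cocycle relation is the only condition.
For power classes there is a further obstruction, in $H^3(G,\Z/\ell^n)$, and the main theorem of Min\'a\v{c}--Swallow--Topaz \cite{MST} shows that for the maximal Kummer extension of exponent $\ell^n$ there is no other.
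The purpose of this note is to give a simpler proof of that theorem.

\subsection{Overview}

The first result of this kind is due to Adem--Gao--Karagueuzian--Min\'a\v{c} (\cite{AGKM} Theorem 4.1), who treated the second term of the socle series of $J$ when $\ell^n=2$.
They deduce from Merkurjev's theorem that the Hochschild--Serre differential $d_2^{1,1}\colon H^1(G,J)\to H^3(G,\Z/2)$ is injective, and then compare the spectral sequences of two group extensions.

The general case was settled in \cite{MST} by a different method.
There, a diagram chase through the inflation-restriction sequences of three coefficient modules proves the theorem modulo the kernel of a transgression.
This kernel is then handled by an induction along the socle series, which uses a second diagram chase and the theorem itself at the previous level.
For later results on $J$ over local fields, see Eimer \cite{Eimer}.

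One can also approach the general case along the lines of \cite{AGKM}.
This requires the exactness of the seven-term sequence of a group extension at $H^1(G,J)$, together with an identification of the obstruction of \cite{MST} with $d_2^{1,1}$, up to sign.
The seven-term sequence is constructed without spectral sequences by Dekimpe--Hartl--Wauters \cite{DHW}, and Huebschmann \cite{Hue} compares their maps with the classical ones.

The proof below needs none of these steps.
To the prescribed family we attach a $2$-cochain $b$, given by a one-line formula.
Modulo cochains inflated from $G$, the element $\gamma$ exists exactly when $b$ is a {\bf coboundary}, and the obstruction vanishes exactly when $b$ is a {\bf cocycle}.
The hypothesis of the theorem says that cocycles and coboundaries agree modulo inflated cocycles, so the two conditions coincide.
The element $\gamma$ is obtained by restricting a primitive.

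The technique is classical.
Cochains built from a section, and the description of $d_2$ by pairing with a factor set, go back to Hochschild--Serre \cite{HS}, and our argument can be read as a hands-on instance of the exactness just mentioned.
The evaluation of the connecting map in Proposition \ref{prop:psi} follows the computation made for $m=2$ in \cite{MST} \S3.
What this note contributes is the reduction of the whole theorem to two calculations with $b$.

\subsection{Notation}

Fix a prime $\ell$ and integers $m,n\geq 1$.
Homomorphisms, sections and cochains are continuous, and subgroups and ideals are closed.
Cohomology has coefficients in $\Z/\ell^n$ unless others are shown, and $M^\vee=\Hom(M,\Z/\ell^n)$.

Let $\Gc$ be a pro-$\ell$ group, and put
\[ H=\Gc^{(2)}=[\Gc,\Gc]\cdot\Gc^{\ell^n},\qquad G=\Gc/H,\qquad J=H^1(H)=\Hom(H,\Z/\ell^n). \]
We write $\bar x\in G$ for the image of $x\in\Gc$.
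The action of $G$ on $J$ is $(\bar x\gamma)(h)=\gamma(x^{-1}hx)$.
It makes $J$ a discrete module over $\Lambda=\Z/\ell^n[[G]]$.
Let $\Ic$ be the augmentation ideal of $\Lambda$; it is the closure of the span of the elements $1-\sigma$, $\sigma\in G$.
The socle series of $J$ is given by $J_0=0$ and
\[ J_m=\{\gamma\in J \ : \ \Ic^m\gamma=0\}. \]
Each $\gamma\in J_m$ defines an element $\phi_\gamma\in\Hom_G(\Ic,J_{m-1})$ by $\phi_\gamma(\eta)=\eta\gamma$.

Given any $\phi\in\Hom_G(\Ic,J_{m-1})$, we write
\[ \pair{\eta}{h}=\phi(\eta)(h)\qquad(\eta\in\Ic,\ h\in H). \]
This pairing is a homomorphism in each variable, and it is continuous because $\phi$ is locally constant.
The equivariance of $\phi$ says that
\begin{equation}
\label{eq:equiv}
\pair{\eta}{xhx^{-1}}=\pair{\bar x^{-1}\eta}{h}\qquad(x\in\Gc).
\end{equation}
In particular $H_\phi=\{h\in H : \pair{\Ic}{h}=0\}$ is normal in $\Gc$, and we put $\Gc_\phi=\Gc/H_\phi$.
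The obstruction $\Psi\colon\Hom_G(\Ic,J_{m-1})\to H^3(G)$ is recalled in Definition \ref{defn:psi}.

\begin{thm}[Min\'a\v{c}--Swallow--Topaz]
\label{thm:main}
For $\phi\in\Hom_G(\Ic,J_{m-1})$, the first of the following conditions implies the second:
\begin{enumerate}
\item There is a $\gamma\in J_m$ with $\phi=\phi_\gamma$.
\item The class $\Psi(\phi)\in H^3(G)$ vanishes.
\end{enumerate}
The converse holds whenever inflation $H^2(G)\to H^2(\Gc)$ is surjective.
In all cases, $\Psi(\phi)$ can be computed group-theoretically in $\Gc_\phi$, by formula \eqref{eq:recipe} below.
\end{thm}

The standing assumption of \cite{MST} that $G\cong\prod_i\Z/\ell^n$ will not be needed.

\begin{remark}
Let $\Gc$ be the maximal pro-$\ell$ Galois group of a field $K$ containing a primitive $(\ell^n)^{\text{th}}$ root of unity, and let $L=K(\sqrt[\ell^n]{K})$.
Kummer theory gives $G=\Gal(L|K)$, $J\cong L^\times/\ell^n$ and $\Gc_\phi=\Gal(L(\sqrt[\ell^n]{\Imm\phi})|K)$.
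By the Merkurjev--Suslin theorem \cite{MS}, $H^2(\Gc)$ is generated by cup products of classes in $H^1(\Gc)=H^1(G)$.
Hence, as observed in \cite{MST}, the surjectivity hypothesis holds for all such fields.
\end{remark}

\section{Encoding $\phi$ using a Cochain}

We use normalized inhomogeneous cochains, so a cochain vanishes as soon as one of its arguments is $1$.
As usual, $C^i\supset Z^i\supset B^i$ denote the cochains, cocycles and coboundaries with values in $\Z/\ell^n$.
In degrees one and two the differential is
\begin{align*}
dt(x,y)&=t(x)+t(y)-t(xy),\\
dc(x,y,z)&=c(y,z)-c(xy,z)+c(x,yz)-c(x,y).
\end{align*}
Inflation of cochains, $\Inf\colon C^i(G)\to C^i(\Gc)$, is injective and commutes with $d$.

Every surjection of profinite groups has a continuous set-theoretic section (\cite{Serre} I.1.2, Proposition 1), and after translating we always take our sections to send $1$ to $1$.
Choose such a section $s\colon G\to\Gc$, and define two $H$-valued maps by
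\[ r(x)=x\,s(\bar x)^{-1},\qquad e(\sigma,\tau)=s(\sigma)s(\tau)s(\sigma\tau)^{-1}. \]
Then $r(h)=h$ for $h\in H$, and multiplying out shows that
\begin{equation}
\label{eq:r}
r(xy)=\big(x\,r(y)\,x^{-1}\big)\cdot r(x)\cdot e(\bar x,\bar y).
\end{equation}

Fix $\phi\in\Hom_G(\Ic,J_{m-1})$ for the rest of the paper, and define $b\in C^2(\Gc)$ by
\[ b(x,y)=\pair{1-\bar x^{-1}}{r(y)}. \]

\begin{lem}
\label{lem:gamma}
One has $\phi=\phi_\gamma$ for some $\gamma\in J_m$ if and only if
\begin{equation}
\label{eq:split}
b=\Inf a+dt\quad\text{for some } a\in C^2(G),\ t\in C^1(\Gc).
\end{equation}
In that case one may take $\gamma=t|_H$.
\end{lem}
\begin{proof}
Suppose that $\phi=\phi_\gamma$, and put $a=\gamma\circ e$ and $t=\gamma\circ r$.
Applying $\gamma$ to \eqref{eq:r} gives
\[ a(\bar x,\bar y)+dt(x,y)=\gamma(r(y))-\gamma(x\,r(y)\,x^{-1})=b(x,y). \]

Conversely, assume \eqref{eq:split}, and let $h\in H$ and $x\in\Gc$.
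Both $b$ and $\Inf a$ vanish at $(h,x)$, so
\[ t(hx)=t(h)+t(x). \]
Therefore $\gamma=t|_H$ belongs to $J$, and $t(xh)=t(xhx^{-1}\cdot x)=\gamma(xhx^{-1})+t(x)$.
Since $\Inf a$ also vanishes at $(x,h)$, we get
\[ \pair{1-\bar x^{-1}}{h}=b(x,h)=t(x)+t(h)-t(xh)=\gamma(h)-\gamma(xhx^{-1}). \]
This says that $\phi(\eta)=\eta\gamma$ for $\eta=1-\bar x^{-1}$.
By linearity and continuity the same holds for all $\eta\in\Ic$.
Finally, $\Ic\gamma=\phi(\Ic)\subset J_{m-1}$, so $\gamma\in J_m$.
\end{proof}

\section{The Cohomological Obstruction}
\label{sec:psi}

Put $\Lambda_m=\Lambda/\Ic^m$ and $\Ic_m=\Ic/\Ic^m$, and let $G$ act on their duals by $(\sigma f)(\lambda)=f(\sigma^{-1}\lambda)$.
Being continuous and equivariant, $\phi$ is $\Lambda$-linear; as its image lies in $J_{m-1}$, it kills $\Ic^m$.
By \eqref{eq:equiv}, the map $\hat\phi\colon h\mapsto\pair{\cdot}{h}$ is therefore an element of $\Hom(H,\Ic_m^\vee)^G=H^1(H,\Ic_m^\vee)^G$.

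\begin{defn}[\cite{MST} \S3]
\label{defn:psi}
The class $\Psi(\phi)$ is the image of $\hat\phi$ under
\[ H^1(H,\Ic_m^\vee)^G\xrightarrow{\ d_2\ }H^2(G,\Ic_m^\vee)\xrightarrow{\ \delta\ }H^3(G), \]
where $d_2$ is the Hochschild--Serre differential for $H\subset\Gc$, and $\delta$ is the connecting map of $0\to\Z/\ell^n\to\Lambda_m^\vee\to\Ic_m^\vee\to0$.
\end{defn}

The map $d_2$ is the transgression (\cite{NSW} Proposition 1.6.6 and Theorem 2.4.3).
This means that if $u\colon\Gc\to\Ic_m^\vee$ is a cochain with $u|_H=\hat\phi$ and $du=\Inf\xi$, then $d_2\hat\phi$ is the class of $\xi$.
We use nothing else about the spectral sequence.

\begin{prop}
\label{prop:psi}
Define $\psi\in C^3(G)$ by $\psi(\rho,\sigma,\tau)=\pair{1-\rho^{-1}}{e(\sigma,\tau)}$.
Then $\psi$ is a cocycle representing $\Psi(\phi)$, and $db=\Inf\psi$.
\end{prop}
\begin{proof}
For the first claim we unwind the definition.
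The cochain $u=\hat\phi\circ r$ extends $\hat\phi$, and applying $\hat\phi$ to \eqref{eq:r} gives
\[ du(x,y)=\bar x\,u(y)-u(xy)+u(x)=-\hat\phi(e(\bar x,\bar y)). \]
So $\xi=-\hat\phi\circ e$ represents $d_2\hat\phi$.
Using $\Lambda_m=(\Z/\ell^n)\cdot1\oplus\Ic_m$, extend each $\xi(\sigma,\tau)$ to the functional $\tilde\xi(\sigma,\tau)\in\Lambda_m^\vee$ which vanishes at $1$.
The inclusion $\Z/\ell^n\to\Lambda_m^\vee$ is dual to the augmentation, so $\delta[\xi]$ is represented by $d\tilde\xi$ evaluated at $1$.
Only the first of the four terms of $d\tilde\xi$ contributes, and it gives
\[ \big(\rho\,\tilde\xi(\sigma,\tau)\big)(1)=\tilde\xi(\sigma,\tau)(\rho^{-1})=\xi(\sigma,\tau)(\rho^{-1}-1)=\psi(\rho,\sigma,\tau). \]

For the second claim, the definition of $b$ gives
\[ b(y,z)-b(xy,z)=-\pair{\bar y^{-1}(1-\bar x^{-1})}{r(z)}, \]
while \eqref{eq:r} applied to $r(yz)$, followed by \eqref{eq:equiv}, gives
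\[ b(x,yz)-b(x,y)=\pair{\bar y^{-1}(1-\bar x^{-1})}{r(z)}+\pair{1-\bar x^{-1}}{e(\bar y,\bar z)}. \]
Adding the two lines, we find that $db(x,y,z)=\psi(\bar x,\bar y,\bar z)$.
\end{proof}

The formula for $\psi$ is already the group-theoretical recipe of Theorem \ref{thm:main}.
As in \cite{MST}, its input is the group $\Gc_\phi$ together with the pairing given by $\phi$.
The projection $\Gc\to\Gc_\phi$ maps $\Gc^{(2)}$ onto $\Gc_\phi^{(2)}$.
Hence $\Gc_\phi^{(2)}=H/H_\phi$ and $G=\Gc_\phi/\Gc_\phi^{(2)}$, and the pairing descends to $\Ic\times\Gc_\phi^{(2)}$.
For any section $s_\phi\colon G\to\Gc_\phi$, the class $\Psi(\phi)$ is then represented by
\begin{equation}
\label{eq:recipe}
(\rho,\sigma,\tau)\longmapsto\pair{1-\rho^{-1}}{s_\phi(\sigma)s_\phi(\tau)s_\phi(\sigma\tau)^{-1}}.
\end{equation}
Indeed, this is $\psi$ when $s$ is taken to be $s_\phi$ followed by a section of $\Gc\to\Gc_\phi$.

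\begin{remark}
Suppose that $m=2$ and $G=\prod_i\Z/\ell^n$, with standard generators $\sigma_i$ and coordinate characters $\chi_i$.
The elements $\gamma_i=\phi(\sigma_i-1)$ lie in $J^G$, almost all of them vanish, and $\phi(1-\rho^{-1})=\sum_i\chi_i(\rho)\gamma_i$.
Proposition \ref{prop:psi} thus reads $\Psi(\phi)=-\sum_i\chi_i\cup d_2\gamma_i$.
This recovers the formula of \cite{MST} \S3 and, for $\ell^n=2$, the obstruction of \cite{AGKM}.
\end{remark}

\section{Proof of Main Theorem}

Both conditions of Theorem \ref{thm:main} can now be expressed through $b$.
By Lemma \ref{lem:gamma},
\[ (1)\iff b\in\Inf C^2(G)+B^2(\Gc). \]
By Proposition \ref{prop:psi}, condition (2) says that $\psi=da$ for some $a\in C^2(G)$.
Since $d(b-\Inf a)=\Inf(\psi-da)$ and inflation is injective on cochains, it follows that
\[ (2)\iff b\in\Inf C^2(G)+Z^2(\Gc). \]
As $B^2(\Gc)\subset Z^2(\Gc)$, condition (1) implies condition (2).
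If $H^2(G)\to H^2(\Gc)$ is surjective, then $Z^2(\Gc)=\Inf Z^2(G)+B^2(\Gc)$, so (2) implies (1).
The recipe \eqref{eq:recipe} was established in \S\ref{sec:psi}, and Theorem \ref{thm:main} is proved. \qed

\end{document}
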